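\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\na}{\mathsf a}
\newcommand{\nb}{\mathsf b}
\newcommand{\sU}{\mathsf U}
\newcommand{\sL}{\mathsf L}
\newcommand{\te}{\tilde\eta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Periodic and random charges in a magnetic field]{Thermal conductivity for harmonic oscillators with periodic and random charges in a magnetic field}
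\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Green--Kubo integral $\kappa(t)$ of a chain of planar charged harmonic oscillators in a magnetic field with velocity exchange noise. Saito and Sasada proved that $\kappa(t)$ has order $t^{1/4}$ for equal charges, and order $t^{1/2}$ for alternating charges when the noise rate is at most $1$. We obtain the asymptotics, with explicit constants, for every periodic pattern of charges and every noise rate. The exponent is $1/2$ if the pattern is neutral and $1/4$ otherwise. In particular their restriction on the rate is unnecessary, as they conjectured. We then prove that disorder removes the anomaly. For independent charges with any bounded non-degenerate law, $\kappa(t)$ has a finite positive limit. The limit is the sum of a variational term and of $c_*|\bar B|/\sigma^2$, where $\bar B$ and $\sigma^2$ are the mean and the variance of a charge and $c_*>0$ is a universal constant. Finally, the exponents attained by bounded stationary ergodic charges form exactly the interval $[0,1/2]$.
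\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and summary}
The harmonic chain with random exchanges of neighboring velocities is a basic rigorous example of anomalous heat transport. Basile, Bernardin and Olla \cite{BBO} showed that its Green--Kubo integral up to time $t$ grows like $t^{1/2}$. Tamaki, Sasada and Saito \cite{TSS} gave charges to the oscillators and applied a magnetic field. For the chain moving in a plane, Saito and Sasada \cite{SS} proved that the order of growth is $t^{1/4}$ if all charges are equal. For alternating charges they proved the order $t^{1/2}$ under the condition $\ga\le1$ on the noise rate, and conjectured it for all $\ga$. They also suggested, without proof, that the vanishing of the average charge is the reason for the exponent $1/2$. Their method is to solve the resolvent equation in closed form for each of the two patterns.

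Later work took two directions. For equal charges, a fractional diffusion equation was derived through a kinetic limit by Saito, Sasada and Suda \cite{SSS}, and the crossover at weak field was described by Cane \cite{Ca}. For random charges without bulk noise, Cane, Bhat, Dhar and Bernardin \cite{CBDB} studied the Lyapunov exponent and the current between two reservoirs, partly by heuristic and numerical arguments. They found that the localization length at a small frequency $\om$ has order $|\om|^{-1}$ if the mean charge is non-zero, and $|\om|^{-2/3}$ if it is zero. The generator of the noiseless chain is equivalent to the random mosaic Schr\"odinger operator. Its transport exponents were recently determined by Nakano and Xia \cite{NX}; see \cite{DKS} for earlier lower bounds in a similar model. We know of no result on the Green--Kubo integral of the noisy charged chain for a pattern other than those in \cite{SS}.

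In this paper we show how the Green--Kubo integral depends on the charge structure. For periodic charges we find the exact asymptotics, and neutrality is indeed the criterion for the exponent $1/2$. For independent charges we prove that the conductivity exists and is finite, however weak the disorder. Finite conductivity is known for disordered harmonic chains whose noise destroys momentum conservation \cite{Be,BH}, but with such a noise the ordered chain is already a normal conductor. Here the ordered chain is anomalous, so finiteness is an effect of localization. Correlated charges produce all the exponents between $0$ and $1/2$.

The case of independent charges with non-zero mean is borderline. The modes of frequency $t^{-2/3}$ are localized but have not felt the noise by time $t$, and they contribute a term of order exactly one. So the estimates cannot lose even a logarithm of $t$, and the limit contains a term that does not depend on the noise rate.

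Our starting point is an exact formula which expresses the Laplace transform of the current correlation as the effective conductance of an electrical network. It is in the spirit of the voltage probe models of \cite{DP} and of the relation between noise and self-consistent reservoirs used in \cite{DVL}. The conductances are governed by a scalar recursion which has a monotone flux. To analyze it we borrow an inequality from Kotani theory \cite{Si}, the averaging of phases at weak disorder \cite{PF}, the use of a unitary representation from Shubin, Vakilian and Wolff \cite{SVW}, and the diffusion limit of transfer matrices from Kritchevski, Valk\'o and Vir\'ag \cite{KVV}. The versions we need are proved below.

\subsection{Model and main result}
Let $(B_x)_{x\in\Z}$ be a stationary ergodic real sequence, bounded by a constant, with law $\PP$ and expectation $\E$. The number $B_x$ is the product of the field and the charge of the oscillator $x$, and we simply call it the charge. Put $\bar B=\E B_0$. A deterministic periodic sequence is included by shifting it uniformly at random.

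For $x\in\Z_N=\Z/N\Z$ let $\mathbf r_x,\mathbf v_x\in\R^2$ be the deformation and the velocity. With the charges $B_1,\dots,B_N$, the equations of motion are
\begin{equation}\label{eq:dyn}
\frac{d}{dt}r_x^j=v_{x+1}^j-v_x^j,\qquad
\frac{d}{dt}v_x^j=r_x^j-r_{x-1}^j+B_x(\delta_{j,1}v_x^2-\delta_{j,2}v_x^1),\qquad j=1,2.
\end{equation}
In addition, for each $x$ and $j$, the variables $v_x^j$ and $v_{x+1}^j$ are exchanged at rate $\ga>0$. The choices $B_x=0$, $B_x=B$ and $B_x=(-1)^xB$ are the dynamics (0), (i) and (ii) of \cite{SS}.

Under the canonical measure all the coordinates are independent centered Gaussian variables of variance $1/\beta$. This measure is stationary. We write $\mathbf E_{N,\beta}$ for the expectation of the stationary process with the charges fixed. The energy of the oscillator $x$ is $|\mathbf v_x|^2/2+(|\mathbf r_x|^2+|\mathbf r_{x-1}|^2)/4$. Let $J_{x,x+1}([0,t])$ be the energy that flows from $x$ to $x+1$ during $[0,t]$. In the normalization of \cite{SS}, the Green--Kubo integral is
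\[
\kappa(t)=\lim_{N\to\infty}\frac{\beta^2}{8Nt}\,\mathbf E_{N,\beta}\Big[\Big(\sum_{x\in\Z_N}J_{x,x+1}([0,t])\Big)^2\Big].
\]
By Lemma \ref{lem:limit}, the limit exists for almost every sequence of charges, is not random, and does not depend on $\beta$.

We write $f\sim g$ if $f/g\to1$, and $f\asymp g$ if $f/g$ stays between two positive constants. The constants $c,C>0$ may depend on $\ga$ and $\PP$. All the results hold for every $\ga>0$.

\begin{thm}\label{thm:per}
Suppose that the charges have period $p\ge1$. If $\bar B\ne0$, then
\[
\lim_{t\to\infty}\frac{\kappa(t)}{t^{1/4}}=\frac{1}{2^{9/4}\,\Gamma(9/4)\,|\bar B|^{1/2}\ga^{3/4}}.
\]
If $\bar B=0$, let $S_x=B_1+\dots+B_x$ and $\varsigma^2=\frac1p\sum_{x=1}^pS_x^2-\big(\frac1p\sum_{x=1}^pS_x\big)^2$. Then
\[
\lim_{t\to\infty}\frac{\kappa(t)}{t^{1/2}}=\frac{1}{3\sqrt{\pi\ga(1+2\varsigma^2)}}.
\]
\end{thm}

\begin{rem}
For $B_x=(-1)^xB$ we have $\varsigma^2=B^2/4$. Thus Theorem \ref{thm:per} contains the main theorem of \cite{SS} for the canonical measure, adds the constants, and removes the hypothesis $\ga\le1$.
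\end{rem}

\begin{thm}\label{thm:iid}
Suppose that the charges are independent and identically distributed, bounded, and of variance $\sigma^2>0$. Then
\[
\lim_{t\to\infty}\kappa(t)=\kappa_{\rm col}+c_*\frac{|\bar B|}{\sigma^2}<\infty .
\]
Here $\kappa_{\rm col}\in(0,\infty)$ is given by the variational formula \eqref{eq:kcol}. The number $c_*\in(0,\infty)$, defined in \eqref{eq:cstar}, depends neither on $\ga$ nor on the law of the charges.
\end{thm}

No density is assumed. For instance, the theorem applies to a uniformly charged chain in which each charge is removed independently with an arbitrarily small positive probability.

\begin{thm}\label{thm:all}
For every bounded stationary ergodic law of the charges, $\ga/4\le\kappa(t)\le Ct^{1/2}$ for $t\ge1$. Conversely, for every $\alpha\in[0,1/2]$ there is such a law, with $B_x\in\{-1,0,1\}$, for which $\kappa(t)\asymp t^\alpha$ as $t\to\infty$.
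\end{thm}

\begin{rem}
We treat only the one-dimensional chain moving in a plane. Among the dimensions covered by the microcanonical theorem of \cite{SS}, this is the only case in which the field changes the order of growth.
\end{rem}

Section \ref{sec:gen} contains the network formula and the estimates valid for all charges. Theorems \ref{thm:per}, \ref{thm:iid} and \ref{thm:all} are proved in Sections \ref{sec:per}, \ref{sec:iid} and \ref{sec:all}. The appendices contain a Tauberian lemma, the proof of the network formula, and a density lemma.

\section{Stationary charge model under canonical measures}\label{sec:gen}

In this section the charges are only assumed to be bounded, stationary and ergodic. Subsection \ref{sub:model} introduces complex coordinates, and Subsection \ref{sub:cur} states the network formula. In Subsection \ref{sub:red} we express the conductances through a scalar recursion, and in Subsection \ref{sub:est} we prove two general bounds.

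\subsection{Model}\label{sub:model}
Put $\psi_{2x}=v_x^1+iv_x^2$ and $\psi_{2x+1}=r_x^1+ir_x^2$. Then \eqref{eq:dyn} reads $\dot\psi=A\psi$, where $A$ is the skew-adjoint operator
\[
(A\psi)_n=\psi_{n+1}-\psi_{n-1}-i\mathbf 1_{\{n\text{ even}\}}B_{n/2}\psi_n .
\]
We use the same notation on the ring and on $\ell^2(\Z)$. Let $(e_n)$ be the standard basis and set
\[
d_x=e_{2x+2}-e_{2x},\qquad K=\sum_xd_xd_x^*,\qquad M=A-\ga K,\qquad (V\psi)_n=-\tfrac12(\psi_{n+1}+\psi_{n-1}).
\]
The semigroup $e^{tM}$ consists of contractions. The total instantaneous current is
\[
J=-\frac12\sum_x\mathbf r_x\cdot(\mathbf v_x+\mathbf v_{x+1})=\frac12\psi^*V\psi .
\]
On $\ell^2(\Z)$ we have $V=[X,A]$, where $Xe_n=\frac n2e_n$ is the position operator.

The two exchanges at the bond $(x,x+1)$ subtract from $\psi$ the vectors $d_x\Re(d_x^*\psi)$ and $id_x\Im(d_x^*\psi)$. Adding the two increments of a Hermitian form $\psi^*Q\psi$, we see that the generator maps it to $\psi^*(\cL Q)\psi$, where
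\begin{equation}\label{eq:L}
\cL Q=[Q,A]+\ga\sum_x(E_xQE_x-Q)=M^*Q+QM+\ga\sum_x(d_x^*Qd_x)\,d_xd_x^*
\end{equation}
and $E_x=I-d_xd_x^*$ is unitary.

A uniformly bounded random operator on $\ell^2(\Z)$ is called covariant if a shift of the charges by one shifts its matrix by two. On such operators $\tau(Q)=\E[Q(0,0)+Q(1,1)]$ is a trace. We put $\|Q\|_2^2=\tau(Q^*Q)$.

\subsection{Instantaneous energy current correlation}\label{sub:cur}

\begin{lem}\label{lem:limit}
The function $D(s)=\tau(Ve^{|s|\cL}V)$ is real, continuous and positive definite. Almost surely, for all $t>0$,
\begin{equation}\label{eq:GK}
\kappa(t)=\frac\ga4+\frac14\int_0^t\Big(1-\frac st\Big)D(s)\,ds .
\end{equation}
\end{lem}

\begin{proof}
The first step is as in \cite{BBO,SS}. The total integrated current is $\int_0^tJ(s)ds+\mathcal M_t$, where $\mathcal M_t$ is the sum of the energies carried to the right by exchanges. The compensator of $\mathcal M$ is a telescoping sum, so $\mathcal M$ is a martingale. Its variance is $2N\ga t/\beta^2$. The same holds for the time reversed process, in which $A$ is replaced by $-A$. Hence $\mathcal M_t-\mathcal M_s$ and $\mathcal M_s$ are both orthogonal to $J(s)$. Wick's formula gives $\mathbf E_{N,\beta}[J(s)J(0)]=\beta^{-2}\operatorname{Tr}(Ve^{s\cL}V)$. So \eqref{eq:GK} holds on the ring, with $D(s)$ replaced by $N^{-1}\operatorname{Tr}(Ve^{s\cL}V)$.

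By the second expression in \eqref{eq:L}, $\cL$ is bounded for the operator norm, uniformly in $N$. Also $\cL^kV$ is a band matrix whose entries depend only on the charges within distance $O(k)$. We expand the exponential and apply the ergodic theorem to each term. This gives the convergence to $D$, locally uniformly in $s$.
\end{proof}

On the ring $e^{s\cL}$ is an average of unitary conjugations. Passing to the limit, $\|e^{s\cL}V\|\le1$ on $\ell^2(\Z)$. We study
\[
\tilde D(\la)=\int_0^\infty e^{-\la s}D(s)\,ds,\qquad \la=2\eta\in(0,1],
\]
and return to $\kappa(t)$ by Lemma \ref{lem:taub}.

The network has a \emph{site node} $n$ for each $n\in\Z$ and a \emph{collision node} $\hat x$ for each $x\in\Z$. Each node has a position and a vector:
\[
X_n=n/2,\quad s_n=\sqrt\eta\,e_n,\qquad X_{\hat x}=x+1/2,\quad s_{\hat x}=\sqrt\ga\,d_x .
\]
The conductance between two nodes is
\[
c_\la(\na,\nb)=2\int_0^\infty e^{-\la t}\,|s_\nb^*e^{tM}s_\na|^2\,dt .
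\]
It is symmetric, because $M^T=\Theta M\Theta$ for $\Theta e_n=(-1)^ne_n$, and $\Theta s_\na=\pm s_\na$. Since $d_0^*e_0=d_0^*d_1=-1$ and $\|M\|\le C$, short times give
\begin{equation}\label{eq:clow}
c_\la(\hat0,0)\ge c\eta,\qquad c_\la(\hat0,\hat1)\ge c .
\end{equation}
For a real function $h$ of the nodes with stationary increments, put
\[
\cD_\la(h)=\E\sum_{\na\in\{0,1,\hat0\}}\sum_\nb c_\la(\na,\nb)(h_\nb-h_\na)^2=\cD_\la^{cc}(h)+\cD_\la^{cs}(h)+\cD_\la^{ss}(h).
\]
The three parts collect the pairs with two, one and no collision nodes. Given a bounded real function $f$ of the charges, let $f_x$ be its value on the sequence shifted by $x$. The associated function $F$ of the nodes is defined by $F_{\hat x}=f_x$ and $F_n=0$.

\begin{prop}\label{prop:net}
We have
\begin{equation}\label{eq:var}
\ga+\tilde D(\la)=\min_f\cD_\la(X+F),
\end{equation}
and a minimizer satisfies $\cD_\la(F)\le\cD_\la(X)$. In particular,
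\begin{equation}\label{eq:sand}
\cD_\la^{ss}(X)\le\ga+\tilde D(\la)\le\cD_\la(X).
\end{equation}
Moreover, $\cD_\la(X)\le C\la^{-1/2}$.
\end{prop}

The proof is an algebraic computation, given in Appendix \ref{app:res}.

\subsection{Reduction to a scalar recursion}\label{sub:red}
For $z=\eta+i\om$ with $\eta>0$, put
\[
\zeta=\frac z{1+\ga z},\qquad \te=\Re\zeta=\frac{\eta+\ga|z|^2}{|1+\ga z|^2},\qquad w_{2x}=z+iB_x,\qquad w_{2x+1}=\zeta .
\]
For bounded $z$ we have $\te\asymp\eta+\om^2$. The operator $(H\phi)_n=w_n\phi_n-\phi_{n+1}+\phi_{n-1}$ has the strictly positive real part $\diag(\Re w_n)$. Let $G=H^{-1}$.

Suppose that $(z-M)\psi=g+\sum_xk_xd_x$. Set $\phi_{2x}=\psi_{2x}$ and $\phi_{2x+1}=\psi_{2x+1}+\ga d_x^*\psi-k_x$. Substitution gives
\[
(H\phi)_{2x}=g_{2x},\qquad (H\phi)_{2x+1}=\frac{g_{2x+1}}{1+\ga z}-\zeta k_x .
\]
If $g_{2x+1}=k_x=0$, then $\psi_{2x+1}=\phi_{2x+1}/(1+\ga z)$ and $d_x^*\psi=\zeta\phi_{2x+1}$. Plancherel's theorem in time therefore gives, for $X_\na\ne X_\nb$,
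\begin{equation}\label{eq:planch}
c_\la(\na,\nb)=\frac1\pi\int_\R q_\na q_\nb\,|G(2X_\nb,2X_\na)|^2\,d\om,
\end{equation}
where $q_{2x}=\eta$, $q_{2x+1}=\eta/|1+\ga z|^2$ and $q_{\hat x}=\ga|\zeta|^2$. The weights $q_\na$ of the nodes at position $n/2$ add up to $\Re w_n$. Define
\begin{gather*}
k(n,m)=\Re w_n\,\Re w_m\,|G(m,n)|^2,\\
\Sigma_0(z)=\E\sum_{n=0,1}\sum_mk(n,m),\qquad
\Sigma(z)=\frac14\E\sum_{n=0,1}\sum_m(m-n)^2k(n,m).
\end{gather*}
We split $\Sigma=\Sigma^{cc}+\Sigma^{cs}+\Sigma^{ss}$ according to the weights in \eqref{eq:planch}. Then
\begin{equation}\label{eq:DS}
\cD_\la(X)=\frac1\pi\int_\R\Sigma(\eta+i\om)\,d\om,\qquad
\Sigma^{ss}\ge\Big(\frac\eta{\eta+\ga|z|^2}\Big)^2\Sigma,
\end{equation}
and the identity also holds for each of the three parts.

For a solution of the recursion $\phi_{n+1}=\phi_{n-1}+w_n\phi_n$, the \emph{flux} $\Phi_n=\Re(\bar\phi_n\phi_{n+1})$ satisfies
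\begin{equation}\label{eq:flux}
\Phi_n-\Phi_{n-1}=\Re w_n\,|\phi_n|^2\ge0 .
\end{equation}
The Wronskian of two solutions has constant modulus. The restrictions of $H$ to half-lines are invertible. Hence there are non-zero solutions $\phi^\pm$, unique up to scalars, which are square summable at $\pm\infty$. By \eqref{eq:flux},
\[
\Phi_n^-=\sum_{m\le n}\Re w_m|\phi^-_m|^2>0,\qquad -\Phi_n^+=\sum_{m>n}\Re w_m|\phi^+_m|^2>0 .
\]
Let $\mathcal W=|\phi_n^-\phi_{n+1}^+-\phi_{n+1}^-\phi_n^+|$. The usual construction of the Green function gives
\begin{equation}\label{eq:green}
\frac1{G(n,n)}=\frac{\phi_{n+1}^-}{\phi_n^-}-\frac{\phi_{n+1}^+}{\phi_n^+},\qquad
|G(n,m)|=|G(m,n)|=\frac{|\phi_n^-\phi_m^+|}{\mathcal W}\quad(n\le m).
\end{equation}
For $j\le l$ we thus have
\begin{equation}\label{eq:T}
\cT(j,l):=\sum_{n\le j,\ m>l}k(n,m)=\frac{\Phi_j^-|\Phi_l^+|}{\mathcal W^2}=\frac{\Phi_j^-}{\Phi_l^-}\,\cT(l,l).
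\end{equation}
With $m^\pm=\phi^\pm_{l+1}/\phi_l^\pm$, whose real parts have opposite signs,
\begin{equation}\label{eq:Tll}
\cT(l,l)=\frac{\Re m^-\,|\Re m^+|}{|m^--m^+|^2}\le\frac14 .
\end{equation}
For $n<m$, the number of pairs $(j,l)$ in $[n,m)^2$ is $(m-n)^2$. By stationarity,
\[
\Sigma=\E\sum_{j=0,1}\Big[\frac12\cT(j,j)+\sum_{l>j}\cT(j,l)\Big].
\]
Since $\cT(j,l)$ increases in $j$ and decreases in $l$, this gives
\begin{equation}\label{eq:ST}
\Sigma(z)=4\sum_{\ell\ge0}\cT_\ell+O(1),\qquad \cT_\ell:=\E\,\cT(-1,2\ell-1),
\end{equation}
with an absolute constant in $O(1)$.

We also write the recursion for $u_x=(\phi_{2x},\phi_{2x-1})^T$, and put $\Phi(u_x)=\Phi_{2x-1}$. It reads $u_{x+1}=T_xu_x$, where
\[
T_x=\sU(\zeta)\sL(z+iB_x),\qquad
\sU(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix},\quad \sL(s)=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
We put $T^{(n)}=T_{n-1}\cdots T_0$. The direction of $u_0^-$ depends only on $(B_x)_{x<0}$.

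\subsection{Estimates valid for all charges}\label{sub:est}

\begin{lem}\label{lem:mass}
If $0<\eta\le\om_1\le1$, then $\int_{|\om|\le\om_1}\Sigma_0(\eta+i\om)\,d\om\le C(\eta+\om_1^2)\sqrt{\om_1}$.
\end{lem}

\begin{proof}
Taking the real part of $(Ge_n)^*H(Ge_n)$, and then using \eqref{eq:green} and \eqref{eq:flux}, we get
\[
\sum_mk(n,m)=\Re w_n\,\Re G(n,n)\le\frac{\Re w_n|\phi_n^-|^2}{\Phi_n^-}\le\log\frac{\Phi_n^-}{\Phi_{n-1}^-}.
\]
For $|z|\le2$, conjugation by $\diag(1,|z|^{1/2})$ turns $T_x$ into a matrix of norm at most $1+C|z|^{1/2}$. By the ergodic theorem,
\[
\Sigma_0(z)\le\lim_{x\to\infty}x^{-1}\log\Phi(u_x^-)\le C|z|^{1/2}.
\]
The function $h(z)=\Re\tau(G)$ is positive and harmonic for $\Re z>0$. For real $z=s\le2$ we have $\Re w_n\ge cs$, so $h(s)\le Cs^{-1/2}$. A positive harmonic function on a half-plane dominates the Poisson integral of its boundary values. Hence
\[
\int_{|\om|\le\om_1}h(\eta+i\om)\,d\om\le2\pi\om_1h(\eta+\om_1)\le C\sqrt{\om_1}.
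\]
On this segment $\Sigma_0\le C(\eta+\om_1^2)h$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:high}
Fix $\om_0>0$. As $\eta\to0$, the integral $\int_{|\om|\ge\om_0}\Sigma\,d\om$ stays bounded, and $\int_{|\om|\ge\om_0}(\Sigma-\Sigma^{cc})\,d\om$ tends to $0$.
\end{lem}

\begin{proof}
Let $\nabla=\sum_xe_{2x+1}d_x^*$, so that $K=\nabla^*\nabla$, and write $\partial=[X,\cdot\,]$. The even-even block of both $G$ and $(z-M)^{-1}$ is the symmetric matrix $g=(z+iB+\zeta^{-1}K)^{-1}$. The other blocks of $G$ are $\zeta^{-1}\nabla g$, $-\zeta^{-1}g\nabla^*$ and $\zeta^{-1}-\zeta^{-2}\nabla g\nabla^*$. With $\ga'=\Re\zeta^{-1}=\ga+\eta/|z|^2$ we obtain
\[
\Sigma=\eta^2\|\partial g\|_2^2+2\eta\ga'\|\partial(\nabla g)\|_2^2+\ga'^2\|\partial(\nabla g\nabla^*)\|_2^2,\qquad
\Sigma^{cc}=\ga^2\|\partial(\nabla g\nabla^*)\|_2^2 .
\]
The inequality $\Re g^{-1}\ge\eta+\ga\nabla^*\nabla$ implies $\|\nabla g\nabla^*\|\le1/\ga$ and $\|g\nabla^*\|\le(\eta\ga)^{-1/2}$. The Fourier symbol of $\partial K$ is a multiple of $\sin k$. Therefore $\partial K=\nabla^*Q$ with $Q$ bounded and covariant, and $\partial g=-\zeta^{-1}g\nabla^*Qg$. For $|\om|\ge\om_0$ the factor $\zeta^{-1}$ is bounded, and the Leibniz rule gives
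\[
\|\partial g\|_2\le C\eta^{-1/2}\|g\|_2,\qquad
\|\partial(\nabla g)\|_2\le C\|g\|_2,\qquad
\|\partial(\nabla g\nabla^*)\|_2\le C\|\nabla g\|_2 .
\]
It remains to show that $\int\|\nabla g\|_2^2d\om\le C$ and $\eta\int\|g\|_2^2d\om\to0$.

Let $g_t$ be the even-even block of $e^{tM}$. Since $\frac d{dt}\|e^{tM}\psi\|^2=-2\ga\|\nabla e^{tM}\psi\|^2$, we have $\int_0^\infty\|\nabla g_t\|_2^2dt\le1/(2\ga)$. Plancherel's theorem gives the first claim. The projection on the wave numbers $|k|\le k_0$ has trace $k_0/\pi$, and $\|g_t\|\le1$. Hence $\|g_t\|_2^2\le k_0+Ck_0^{-2}\|\nabla g_t\|_2^2$. It follows that $\eta\int\|g\|_2^2d\om\le C(k_0+\eta k_0^{-2})$, and we take $k_0=\eta^{1/3}$.
\end{proof}

\section{Periodic charge model}\label{sec:per}

We first compute $\cD_\la(X)$. We then show that the minimization in \eqref{eq:var} does not change its leading term. The average over a period is denoted by $\langle\cdot\rangle$.

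\subsection{Analysis at low frequency}
Let $z\to0$ with $\Re z>0$. By uniqueness, the shift of $\phi^\pm$ by $2p$ is a multiple of $\phi^\pm$. The even components $v_x=\phi_{2x}^\pm$ solve
\begin{equation}\label{eq:even}
v_{x+1}-2v_x+v_{x-1}=\zeta(z+iB_x)v_x .
\end{equation}
The monodromy matrix of this equation tends to a Jordan block, whose only eigendirection is the constant solution. Hence $v_{x+1}/v_x\to1$.

Define $\nu>0$ by $\Phi^-_{n+2p}=e^{2p\nu}\Phi_n^-$. Then $\nu\to0$, and by monotonicity $\Phi^-$ and $\Phi^+$ vary by a factor $1+o(1)$ over a period. From \eqref{eq:T} and \eqref{eq:ST},
\begin{equation}\label{eq:Sper}
\Sigma(z)=\frac{4\E\cT(0,0)+o(1)}{2\nu}.
\end{equation}
Put $m_x^\pm=\phi_{2x+1}^\pm/\phi_{2x}^\pm$. These sequences are periodic, and $\Re m_x^->0>\Re m_x^+$. By \eqref{eq:flux},
\[
\frac{\Phi^-_{2x+1}}{\Phi^-_{2x}}=1+\frac{\te|m_x^-|^2}{\Re m_x^-},\qquad
\frac{\Phi^-_{2x-1}}{\Phi^-_{2x}}=1-\frac{\eta}{\Re m_x^-}.
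\]
Both ratios tend to $1$, so
\begin{equation}\label{eq:nu}
2\nu\sim\Big\langle\frac{\eta+\te|m_x^-|^2}{\Re m_x^-}\Big\rangle .
\end{equation}
For either sign, $1+\zeta m_x=v_{x+1}/v_x\to1$. The recursion and its average over a period give
\begin{equation}\label{eq:ric}
m_{x+1}=z+iB_{x+1}+\frac{m_x}{1+\zeta m_x},\qquad
\Big\langle\frac{m_x^2}{1+\zeta m_x}\Big\rangle=\frac{z+i\bar B}\zeta .
\end{equation}
By the first identity, along a subsequence either all $m_x$ are bounded, or they all tend to infinity with ratios tending to $1$.

\emph{The case $\bar B\ne0$.} The second identity in \eqref{eq:ric} forces $m_x^2\sim i\bar B/z$. Then \eqref{eq:Sper} and \eqref{eq:nu} give $\Sigma\le C|z|^{1/2}/(\eta+\om^2)$ for small $z$. Now put $\om=y\sqrt\eta$ with $y\ne0$ fixed, so that $\te\sim\eta(1+\ga y^2)$. If $y\bar B>0$, then $m_x^\mp\sim\pm(\bar B/\om)^{1/2}$. By \eqref{eq:Tll} we have $\cT(0,0)\to1/4$, and so
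\[
\eta^{3/4}\Sigma\to\frac{(y/\bar B)^{1/2}}{1+\ga y^2}.
\]
If $y\bar B<0$, then $\Re m_x=o(|m_x|)$ and $\eta^{3/4}\Sigma\to0$. Dominated convergence and Lemma \ref{lem:high} yield
\begin{equation}\label{eq:per1}
\cD_\la(X)\sim\frac{\eta^{-1/4}}{\pi|\bar B|^{1/2}}\int_0^\infty\frac{\sqrt y\,dy}{1+\ga y^2}=2^{-1/4}|\bar B|^{-1/2}\ga^{-3/4}\la^{-1/4}.
\end{equation}

\emph{The case $\bar B=0$.} The right side of the second identity in \eqref{eq:ric} tends to $1$, so the $m_x$ are bounded. The first identity gives $m_x=\langle m\rangle+i(S_x-\langle S\rangle)+o(1)$, and the second then gives $\langle m\rangle^2\to1+\varsigma^2$. Thus
\[
m_x^\mp\to\pm\sqrt{1+\varsigma^2}+i(S_x-\langle S\rangle),\qquad \cT(0,0)\to\frac14,\qquad
\Sigma\sim\frac{\sqrt{1+\varsigma^2}}{\eta+(1+2\varsigma^2)\te}.
\]
With the same change of variable,
\begin{equation}\label{eq:per2}
\cD_\la(X)\sim\frac{\eta^{-1/2}}\pi\int_\R\frac{\sqrt{1+\varsigma^2}\,dy}{2(1+\varsigma^2)+\ga(1+2\varsigma^2)y^2}=\frac1{\sqrt{\ga(1+2\varsigma^2)\la}} .
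\end{equation}

\subsection{Proof of Theorem \ref{thm:per}}
Let $f$ be a minimizer in \eqref{eq:var}. It takes at most $p$ values, each with probability at least $1/p$. By \eqref{eq:clow},
\[
\eta\|f\|_\infty^2\le C\cD_\la(F)\le C\cD_\la(X).
\]
Let $\cD'\le\cD_\la$ be the quadratic form that keeps only the pairs with $X_\na\ne X_\nb$, and only the frequencies $|\om|\le\eta^{3/7}$ in \eqref{eq:planch}. Since $\eta^{3/7}/\sqrt\eta\to\infty$, the computation above also gives $\cD'(X)\sim\cD_\la(X)$. By Lemma \ref{lem:mass},
\[
\cD'(F)\le C\|f\|_\infty^2\,\eta^{15/14}=o(\cD_\la(X)).
\]
The triangle inequality gives $\cD_\la(X+F)\ge\cD'(X+F)\sim\cD_\la(X)$. Together with \eqref{eq:sand}, this shows $\tilde D(\la)\sim\cD_\la(X)$. The theorem follows from \eqref{eq:per1}, \eqref{eq:per2}, \eqref{eq:GK} and Lemma \ref{lem:taub}, since $4\Gamma(5/2)=3\sqrt\pi$. \qed

\section{Independent charge model}\label{sec:iid}

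In this section the charges are as in Theorem \ref{thm:iid}. Reversing all the charges replaces $M$ by its complex conjugate and leaves $c_\la$ unchanged, so we assume $\bar B\ge0$. In Subsection \ref{sub:iidmain} we deduce the theorem from one proposition. That proposition is proved in the other three subsections.

\subsection{Proof of Theorem \ref{thm:iid}}\label{sub:iidmain}

\begin{prop}\label{prop:key}
As $\la\to0$, $\cD_\la^{cc}(X)$ stays bounded, $\cD_\la^{cs}(X)\to0$, and $\cD_\la^{ss}(X)\to4c_*\bar B/\sigma^2$, where $c_*\in(0,\infty)$ is given by \eqref{eq:cstar}.
\end{prop}

As $\la\downarrow0$, the conductance $c_\la(\hat x,\hat y)$ increases to
\[
c_0(x,y)=2\ga^2\int_0^\infty|d_y^*e^{tM}d_x|^2\,dt .
\]
We have $\sum_yc_0(0,y)\le2\ga$ by \eqref{eq:mom}, and $\E\sum_yy^2c_0(0,y)<\infty$ by Proposition \ref{prop:key}. Define
\begin{equation}\label{eq:kcol}
\kappa_{\rm col}=\frac14\inf_{f\text{ bounded}}\E\sum_yc_0(0,y)\,(y+f_y-f_0)^2 .
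\end{equation}
This number is finite. It is positive by \eqref{eq:clow} and Jensen's inequality applied to the term $y=1$.

Fix a bounded $f$. By stationarity and \eqref{eq:mom}, $\cD_\la^{cs}(F)\le4\eta\|f\|_\infty^2$. Hence $\cD^{cs}_\la(X+F)\to0$. Also $\cD_\la^{ss}(X+F)=\cD_\la^{ss}(X)$. So \eqref{eq:var} gives
\[
\limsup_{\la\to0}\,(\ga+\tilde D(\la))\le4\kappa_{\rm col}+4c_*\bar B/\sigma^2 .
\]

For the lower bound, let $f^\la$ be minimizers, and take a sequence of $\la$ along which $\cD_\la^{cc}(X+F^\la)$ tends to its lower limit $\ell_*<\infty$. By \eqref{eq:clow}, $f_1^\la-f_0^\la$ is bounded in $L^2(\PP)$. Along a subsequence, $f_y^\la-f_0^\la$ converges weakly for all $y$. The limit $\chi(y)$ is a centered cocycle in the sense of Appendix \ref{app:coc}. For fixed $\la_0$ and $R$, monotonicity in $\la$ and weak lower semicontinuity give
\[
\E\sum_{|y|\le R}c_{\la_0}(\hat0,\hat y)(y+\chi(y))^2\le\ell_* .
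\]
We let $\la_0\to0$ and $R\to\infty$. By Lemma \ref{lem:coc}, $\chi$ can be approximated by the increments of bounded functions in the norm defined by $c_0$. Hence $\ell_*\ge4\kappa_{\rm col}$.

Thus $\ga+\tilde D(\la)\to4\kappa_{\rm col}+4c_*\bar B/\sigma^2$. We conclude by \eqref{eq:GK} and Lemma \ref{lem:taub} with $\alpha=0$. \qed

\subsection{Growth of the flux}\label{sub:growth}
Call an integer $n$ a \emph{doubling length} at $z$ if
\[
\PP\big(\Phi(T^{(n)}u)\ge2\Phi(u)\big)\ge\tfrac12\qquad\text{for every }u\in\CC^2\text{ with }\Phi(u)>0 .
\]
The flux never decreases. So every larger integer is also a doubling length, and $\E[\Phi(u)/\Phi(T^{(n)}u)]\le3/4$. By independence, \eqref{eq:T}, \eqref{eq:Tll} and \eqref{eq:ST},
\begin{equation}\label{eq:decay}
\cT_\ell\le(3/4)^{\lfloor\ell/n\rfloor},\qquad\Sigma(z)\le Cn .
\end{equation}

For small $z$, let $\mu$ be the small solution of $4\sinh^2(\mu/2)=\zeta(z+i\bar B)$ with $\Re\mu>0$. The matrix $\sU(\zeta)\sL(z+i\bar B)$ has the eigenvalues $e^{\pm\mu}$ and the eigenvectors $\mathbf f_\pm=(1,(1-e^{\mp\mu})/\zeta)^T$. Write $u_x=a_x\mathbf f_++a_x'\mathbf f_-$ and $\xi_x=B_x-\bar B$. In this basis $T_x$ becomes
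\begin{equation}\label{eq:wave}
\begin{pmatrix}e^\mu&0\\0&e^{-\mu}\end{pmatrix}\Big[I+\epsilon\xi_x\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\Big],\qquad\epsilon=\frac{i\zeta}{2\sinh\mu}.
\end{equation}

Suppose that $\bar B>0$, and write $\zeta=i|\zeta|e^{-i\theta}$ with $\theta\in(0,\pi)$. Then $\sin\theta=\te/|\zeta|$. The argument of $z+i\bar B$ differs from $\pi/2$ by $O(\eta)=o(\theta)$. Hence, as $z\to0$,
\begin{equation}\label{eq:remu}
\Re\mu\sim\sqrt{\bar B|z|}\,\sin(\theta/2),\qquad|\epsilon|\asymp|z|^{1/2}.
\end{equation}
The \emph{wave region} is the set where $\theta\le|z|^{1/6}$. If $\bar B=0$, we define it to be empty. In the wave region we put $\Lambda=4\bar B/(\sigma^2\om)$. As $z\to0$ in this region,
\begin{equation}\label{eq:wreg}
\begin{gathered}
\om\sim|z|,\qquad\te\le|z|^{7/6},\qquad\mu\sim i\sqrt{\bar B\om},\qquad\Re\mu\sim\frac\te2\sqrt{\bar B/\om},\\
\epsilon\sim\frac i{\sigma\sqrt\Lambda},\qquad\mathbf f_\pm=\big(1,\pm(1+o(1))\sqrt{\bar B/\om}\big)^T .
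\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:fluxwave}
\Phi(a\mathbf f_++a'\mathbf f_-)=\sqrt{\bar B/\om}\,\big(|a|^2-|a'|^2+o(|a|^2+|a'|^2)\big).
\end{equation}

\begin{lem}\label{lem:dwave}
For small $z$ in the wave region, there is a doubling length at most $C\om^{-1}\log(1+\om^{3/2}/\te)$.
\end{lem}

\begin{proof}
Let $\Phi(u_0)>0$. Then $\Phi(u_x)>0$ for all $x\ge0$. By \eqref{eq:fluxwave}, the ratio $\rho_x=a_x'/a_x$ satisfies $|\rho_x|\le1+o(1)$. From \eqref{eq:wave},
\begin{equation}\label{eq:rho}
a_{x+1}=e^\mu a_x\big(1+\epsilon\xi_x(1+\rho_x)\big),\qquad
\rho_{x+1}=e^{-2\mu}\big(\rho_x-\epsilon\xi_x(1+\rho_x)^2\big)+O(\om).
\end{equation}
Let $\E_x$ be the expectation over $\xi_x$. We use the expansion
\[
|1+y|^{-1/2}=1-\tfrac12\Re y+\tfrac14\Re(y^2)+\tfrac18(\Re y)^2+O(|y|^3)
\]
with $y=\epsilon\xi_x(1+\rho_x)$. Since $\Re\mu>0$ and $(\Im\rho_x)^2\le1+o(1)$, it gives
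\[
\E_x\Big|\frac{a_{x+1}}{a_x}\Big|^{-1/2}\le1-\frac1\Lambda\Big(\frac18+\frac14\Re(2\rho_x+\rho_x^2)+o(1)\Big).
\]
To remove the oscillating term, put
\[
g(\rho)=\frac1{4\Lambda}\Re\Big(\frac{2\rho}{e^{-2\mu}-1}+\frac{\rho^2}{e^{-4\mu}-1}\Big).
\]
By \eqref{eq:rho}, we have $g(\rho_x)=O(\om^{1/2})$, $g(\rho_{x+1})-g(\rho_x)=O(\om)$, and
\[
\E_xg(\rho_{x+1})-g(\rho_x)=\frac1{4\Lambda}\Re(2\rho_x+\rho_x^2)+O(\om^{3/2}).
\]
So for small $z$ the sequence $e^{x/(9\Lambda)+g(\rho_x)}|a_x|^{-1/2}$ is a positive supermartingale. By the maximal inequality, with probability at least $3/4$,
\begin{equation}\label{eq:grow}
|a_x|^2\ge c\,e^{c\om x}|a_0|^2\qquad\text{for all }x\ge0 .
\end{equation}

Let $m=\lceil R\om^{-1}\log(1+\om^{3/2}/\te)\rceil$ with $R\ge1$. By \eqref{eq:wreg}, $m\ge c\om^{-2/3}$. We sum the second relation in \eqref{eq:rho} over $m<x\le2m$. Its martingale part has variance $O(m\om)$, and $|1-e^{-2\mu}|\asymp\sqrt\om$. Therefore
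\[
\E\Big|\frac1m\sum_{m<x\le2m}\rho_x\Big|\le\frac{C(1+m\om)}{m\sqrt\om}\to0 .
\]
With probability at least $3/4$ this average has modulus at most $1/4$. On that event, $\sum_{m<x\le2m}|1-\rho_x+o(1)|^2\ge m/4$ by the Cauchy--Schwarz inequality. Note that $\phi_{2x-1}=\sqrt{\bar B/\om}\,a_x(1-\rho_x+o(1))$. By \eqref{eq:flux}, \eqref{eq:grow} and \eqref{eq:fluxwave}, with probability at least $1/2$,
\[
\Phi(u_{2m})\ge\te\sum_{m<x\le2m}|\phi_{2x-1}|^2\ge c\,\frac{\te}{\om^{3/2}}\,(m\om)\,e^{cm\om}\,\Phi(u_0).
\]
If $R$ is a large constant, the right side is at least $2\Phi(u_0)$. Indeed, when $\te\ge\om^{3/2}$ we have $m\om\ge R\om^{3/2}/(2\te)$. Otherwise $m\om\ge R\log2$ and $e^{cm\om}\ge\om^{3/2}/\te$.
\end{proof}

Outside the wave region a rough estimate is enough.

\begin{lem}\label{lem:drough}
For small $z$ outside the wave region, there is a doubling length at most $4|z|^{-3/4}$.
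\end{lem}

\begin{proof}
\emph{Step 1. A large transfer matrix doubles every positive flux.} Suppose that $\Phi(u_0)=1$ and $\Phi(u_n)<2$, and put $v_x=\phi_{2x}$. For $0\le x<n$, \eqref{eq:flux} gives $\te|\phi_{2x+1}|^2\le1$ and $\Phi_{2x},\Phi_{2x+1}\ge1$. As $\te\ge\ga|\zeta|^2$, it follows that
\[
|v_x|,|v_{x+1}|\ge\sqrt\ga\,|\zeta|,\qquad|v_{x+1}-v_x|=|\zeta\phi_{2x+1}|\le\ga^{-1/2}.
\]
Hence $|v_x/v_y|\le Cn/|z|$ for $0\le x,y\le n$. Any other solution of \eqref{eq:even} has the form
\[
\tilde v_x=\tilde v_0\frac{v_x}{v_0}+(\tilde v_1v_0-\tilde v_0v_1)\sum_{0\le y<x}\frac{v_x}{v_yv_{y+1}},
\]
and its odd components are $(\tilde v_{x+1}-\tilde v_x)/\zeta$. Thus $\|T^{(n)}\|\le Cn^3|z|^{-3}$. It therefore suffices to find $n\le4|z|^{-3/4}$ such that
\begin{equation}\label{eq:large}
\PP\big(\|T^{(n)}\|\ge|z|^{-6}\big)\ge\tfrac12 .
\end{equation}
The changes of basis below alter norms by at most a fixed power of $|z|$.

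\emph{Step 2. The case $\bar B>0$.} By \eqref{eq:remu}, $\Re\mu\ge c|z|^{2/3}$. Take $n=\lceil|z|^{-3/4}\rceil$ and $(a_0,a_0')=(1,0)$. By \eqref{eq:wave} and $\E\xi_x=0$,
\[
\E[e^{-n\mu}a_n]=1,\qquad\E\big[|e^{-n\mu}a_n|^2+|e^{-n\mu}a_n'|^2\big]\le(1+4\sigma^2|\epsilon|^2)^n\to1 .
\]
So $|a_n|\ge\frac12\exp(c|z|^{-1/12})$ with probability tending to one. This implies \eqref{eq:large}.

\emph{Step 3. The case $\bar B=0$.} Let $m=\lceil|z|^{-2/3}\rceil$, and let $\Psi$ be the conjugate of $T^{(m)}$ by $\diag(1,m\zeta)$. It is a product of the matrices $\sU(1/m)\sL(m\zeta(z+iB_x))$. Put $h(s)=m\zeta\sum_{0\le y\le ms}(z+iB_y)$ for $0\le s<1$, and $h(1)=h(1-)$. We have
\[
\sL(-h)\sU(s)\sL(h)=e^{s\mathsf N(h)},\qquad \mathsf N(h)=\begin{pmatrix}h&1\\-h^2&-h\end{pmatrix}.
\]
Consequently $\Psi=\Psi[h]:=\sL(h(1))Y(1)$, where $Y'=\mathsf N(h(s))Y$ and $Y(0)=I$. By Gronwall's inequality, $\Psi[h]$ is Lipschitz for the norm $|h(1)|+\|h\|_{L^1}$ on every uniformly bounded set of functions $h$.

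Let $e^{i\varphi}=i\zeta/|\zeta|$, and $s_j=j/17$ for $1\le j\le16$. For a step function we have
\begin{equation}\label{eq:step}
\Psi[Re^{i\varphi}\mathbf 1_{[s_j,1]}]=\sU(1-s_j)\sL(Re^{i\varphi})\sU(s_j)=\sU(1)+Re^{i\varphi}\binom{1-s_j}1(1,\ s_j).
\end{equation}
Choose pairwise disjoint conic neighborhoods $\mathcal A_j\subset\CC^2\setminus\{0\}$ of the lines $\CC(-s_j,1)$. Choose likewise $\mathcal B_j$ for the lines $\CC(1-s_j,1)$. Fix $R$ so large that, for all $\varphi$, every matrix within distance $1$ of \eqref{eq:step} maps the non-zero vectors outside $\mathcal A_j$ into $\mathcal B_j$.

Approximate $R\mathbf 1_{[s_j,1]}$ closely in $L^1$ by a fixed continuous function that increases from $0$ to $R$. By Donsker's theorem, $e^{-i\varphi}h$ converges in law to $\sigma$ times a Brownian motion. This limit stays in a given uniform neighborhood of the continuous function with positive probability. So there is $p_0>0$ such that, for each $j$ and all small $z$, the matrix $\Psi$ has the mapping property above with probability at least $p_0$.

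Since $\det\Psi=1$, the map $f\mapsto f\circ\Psi^{-1}$ is unitary on $L^2(\CC^2)$. Let $P$ be its expectation. Given unit vectors $f_1,f_2$, disjointness provides an index $j$ with
\[
\|f_1\mathbf 1_{\mathcal B_j}\|^2+\|f_2\mathbf 1_{\mathcal A_j}\|^2\le1/8 .
\]
If $\Psi$ has the mapping property for this $j$, then
\[
|\langle f_1,f_2\circ\Psi^{-1}\rangle|\le\|f_1\mathbf 1_{\mathcal B_j}\|+\|f_2\mathbf 1_{\mathcal A_j}\|\le1/2 .
\]
Hence $\|P\|\le1-p_0/2$. Let $\Psi_k$ be a product of $k$ independent copies of $\Psi$. For $f(u)=e^{-|u|^2}$ we have $\langle f,f\circ\Psi_k^{-1}\rangle=\pi^2/\det(I+\Psi_k^*\Psi_k)\ge c\|\Psi_k\|^{-2}$. Therefore $\E\|\Psi_k\|^{-2}\le C(1-p_0/2)^k$. Taking $k=\lceil|z|^{-1/12}\rceil$ and $n=km$ gives \eqref{eq:large}.
\end{proof}

\subsection{Scaling limit at the critical frequency}
Let $W$ and $Z$ be independent two-sided Brownian motions. The first is real and the second is complex and isotropic, with $\E W_s^2=\E|Z_s|^2=|s|$. For $\delta>0$, consider the flow on $\CC^2$ of the linear It\^o equation
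\begin{equation}\label{eq:sde}
dy=\begin{pmatrix}\delta\,ds+i\,dW&dZ\\d\bar Z&-\delta\,ds-i\,dW\end{pmatrix}y,\qquad s\in\R .
\end{equation}
Up to normalization, this is the equation of \cite{KVV} at an imaginary spectral parameter. Put $q(y)=|y_1|^2-|y_2|^2$. By It\^o's formula, the flow has determinant one, and $dq(y)=2\delta|y|^2ds$ along all solutions.

\begin{lem}\label{lem:scale}
Almost surely, \eqref{eq:sde} has solutions $y^\pm$, unique up to scalars, with $q(y^-(s))>0>q(y^+(s))$ for all $s$. Put
\[
\mathcal S(\delta)=\int_0^\infty\E\,\frac{q(y^-(0))\,|q(y^+(s))|}{|\det(y^-(0),y^+(0))|^2}\,ds>0 .
\]
If $\bar B>0$ and $\om=\bar B\,(2\eta/(\sigma^2\delta))^{2/3}$, then $\Sigma(\eta+i\om)/\Lambda\to\mathcal S(\delta)$ as $\eta\to0$. The ratio is bounded uniformly for $\delta$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
Here $\te\sim\eta\asymp\om^{3/2}$, so $z$ lies in the wave region, and $\Lambda\Re\mu\to\delta$ by \eqref{eq:wreg}. By Lemma \ref{lem:dwave} there is a doubling length $O(\Lambda)$. With \eqref{eq:decay}, this gives the last assertion.

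Let $k=\Im\mu$ and $y_x=(e^{-ikx}a_x,e^{ikx}a_x')^T$. By \eqref{eq:wave}, $y_{x+1}=(I+\Xi_x)y_x$, where
\[
I+\Xi_x=\begin{pmatrix}e^{\Re\mu}&0\\0&e^{-\Re\mu}\end{pmatrix}\Big[I+\epsilon\xi_x\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}\Big].
\]
The matrices $\Xi_x$ are independent, of size $O(\Lambda^{-1/2})$, and of mean $\Lambda^{-1}(\diag(\delta,-\delta)+o(1))$. Since $k\to0$ and $k\Lambda\to\infty$, the sums of $e^{2ikx}$ and of $e^{4ikx}$ over any interval are $o(\Lambda)$. By the functional central limit theorem, the partial sums of $\Xi_x$ on the scale $x=\Lambda s$ converge to the matrix process that drives \eqref{eq:sde}.

We use the following special case of \cite[Theorem 5.4]{KP}. Suppose that independent matrices $\Xi_x$ have size $O(\Lambda^{-1/2})$ and mean $O(\Lambda^{-1})$, and that their partial sums converge to a Brownian motion with drift. Then the products of the $I+\Xi_x$ converge in law, locally uniformly, to the flow of the linear It\^o equation driven by that process. We apply this on each interval $[-R,R]$.

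Normalize $u^\pm$ so that $|y_0^\pm|=1$, and take a subsequential joint limit of these two vectors and the flow. By \eqref{eq:fluxwave}, we obtain non-zero solutions of \eqref{eq:sde} with $q(y^-)\ge0\ge q(y^+)$ on $\R$. The inequalities are strict, because $q$ is strictly increasing along solutions. In particular $\det(y^-,y^+)\ne0$. A solution with $q\ge0$ on $\R$ is square integrable at $-\infty$, since $dq=2\delta|y|^2ds$. Two such solutions have a constant determinant which is integrable at $-\infty$, so they are proportional. The same argument applies to $y^+$. Thus the limit does not depend on the subsequence, up to scalars.

We have $|\det(\mathbf f_+,\mathbf f_-)|^2\sim4\bar B/\om$. By \eqref{eq:T} and \eqref{eq:fluxwave}, the variable $4\cT(-1,2\lfloor\Lambda s\rfloor-1)\in[0,1]$ converges in law to the ratio in the definition of $\mathcal S(\delta)$. The claim follows from \eqref{eq:ST}, \eqref{eq:decay} and dominated convergence.
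\end{proof}

We define
\begin{equation}\label{eq:cstar}
c_*=\frac2{3\pi}\int_0^\infty\mathcal S(\delta)\,\frac{d\delta}\delta .
\end{equation}

\subsection{Proof of Proposition \ref{prop:key}}
Fix a large $R$ and let $\eta$ be small. Let $I_R=[R^{-1}\eta^{2/3},R\eta^{2/3}]$. We claim that
\begin{equation}\label{eq:rest}
\int_{|\om|\le1/R,\ \om\notin I_R}\Sigma(\eta+i\om)\,d\om\le CR^{-1/4},
\end{equation}
with $C$ independent of $R$. Outside the wave region, Lemma \ref{lem:drough} and \eqref{eq:decay} give $\Sigma\le C|\om|^{-3/4}$, which is enough.

Now let $\om_1\le2/R$ be dyadic, and let $I$ be the part of $[\om_1/2,\om_1]$ that lies in the wave region. If $I$ is not empty, then $\eta\le\om_1$. Put $\delta_0=\eta\om_1^{-3/2}$ and $\delta_1=\delta_0+\om_1^{1/2}$. By Lemma \ref{lem:dwave}, there is a doubling length
\[
n\le C\om_1^{-1}\log(1+1/\delta_1)
\]
valid throughout $I$. By \eqref{eq:decay}, $\int_I\Sigma\,d\om\le C/\delta_1$.

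If $\delta_1\le1$, we improve this bound. The definition of $\cT$ gives $\cT_0\le\cT_L+L\Sigma_0$ for every $L$. Hence
\[
\sum_{\ell\ge0}\cT_\ell\le L^2\Sigma_0+L\cT_L+\sum_{\ell\ge L}\cT_\ell .
\]
Take $L=jn$ with $j=\lceil\delta_1^{-1/8}\rceil$. Lemma \ref{lem:mass} gives $\int_I\Sigma_0\,d\om\le C\delta_1\om_1^2$. Using \eqref{eq:ST}, \eqref{eq:decay} and $\om_1\le\delta_1^2$, we obtain
\[
\int_I\Sigma\,d\om\le C\Big(\om_1+j^2\delta_1\log^2(1+1/\delta_1)+j(3/4)^j\log(1+1/\delta_1)\Big)\le C\delta_1^{1/2}.
\]
In both cases,
\[
\int_I\Sigma\,d\om\le C\om_1^{1/4}+C\min(\delta_0^{1/2},\delta_0^{-1}).
\]
Summing over the dyadic intervals not contained in $I_R$ proves \eqref{eq:rest}.

If $\bar B=0$, the bound $\Sigma\le C|\om|^{-3/4}$ shows that $\int_{I_R}\Sigma\,d\om\to0$. If $\bar B>0$, we use the variable $\delta$ of Lemma \ref{lem:scale}. The interval $I_R$ corresponds to a fixed compact interval $I_R'$, and $|d\om/\om|=\frac23|d\delta/\delta|$. So
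\[
\frac1\pi\int_{I_R}\Sigma\,d\om=\frac{4\bar B}{\pi\sigma^2}\int_{I_R}\frac\Sigma\Lambda\,\frac{d\om}\om\longrightarrow\frac{8\bar B}{3\pi\sigma^2}\int_{I_R'}\mathcal S(\delta)\frac{d\delta}\delta .
\]
The intervals $I_R'$ exhaust $(0,\infty)$. By \eqref{eq:rest} for one fixed value of $R$, these limits stay bounded as $R\to\infty$. Hence $c_*<\infty$.

On $I_R$ we have $|z|^2=o(\eta)$, so $\Sigma^{ss}\sim\Sigma$ there by \eqref{eq:DS}. On $\{|\om|\ge1/R\}$, Lemma \ref{lem:high} shows that the integral of $\Sigma^{cc}$ is bounded and that the integrals of the other two parts tend to zero. The proposition follows by letting $\eta\to0$ and then $R\to\infty$. \qed

\section{Charge model with long uncharged intervals}\label{sec:all}

This section proves Theorem \ref{thm:all}. The bound $\kappa(t)\ge\ga/4$ follows from \eqref{eq:GK}, because $D$ is positive definite. The upper bound follows from Proposition \ref{prop:net} and Lemma \ref{lem:taub}. The exponents $1/2$ and $0$ are given by Theorems \ref{thm:per} and \ref{thm:iid}. It remains to treat $\alpha=\frac12-\vartheta$ with $0<\vartheta<\frac12$.

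\subsection{Model}
Divide $\Z$ into uncharged and charged intervals by a stationary alternating renewal process. The length of an uncharged interval is at least $n$ with probability $n^{-1-\vartheta}$. For a charged interval this probability is $n^{-7/6}$. Put $B_x=0$ on the uncharged intervals, and let the remaining $B_x$ be independent uniform signs. Both lengths have finite mean, and the sequence is stationary and ergodic. A given interval of $\ell$ sites is uncharged with probability $\asymp\ell^{-\vartheta}$.

On an uncharged interval we use the coordinates $(a,a')$ of \eqref{eq:wave}, with $\bar B=0$ and $\xi_x=0$. For small $z$ we have $\mu=z-\ga z^2/2+O(|z|^3)$, so $\Re\mu\asymp\eta+\om^2$. Also $\mathbf f_\pm=(1,\pm1+o(1))^T$. Hence
\begin{equation}\label{eq:free}
a_{x+1}=e^\mu a_x,\qquad a'_{x+1}=e^{-\mu}a_x',\qquad\Phi=|a|^2-|a'|^2+o(|a|^2+|a'|^2).
\end{equation}
For the solution $u^-$, which has positive flux, $|a'|\le2|a|$ everywhere. It follows that $|a'|\le|a|/2$ at distance at least $1/\Re\mu$ from the left end of the interval. In the same way, $u^+$ satisfies $|a|\le|a'|/2$ at that distance from the right end.

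\subsection{Proof of Theorem \ref{thm:all}}
By \eqref{eq:sand} and Lemma \ref{lem:taub}, it suffices to prove $\cD_\la^{ss}(X)\ge c\eta^{-\alpha}$ and $\cD_\la(X)\le C\eta^{-\alpha}$ for small $\eta$.

\emph{Lower bound.} Let $|\om|\le\sqrt\eta$, so that $\Re\mu\asymp\eta$. Fix a large $R$. With probability at least $c\eta^\vartheta$, the interval $[-R/\eta,R/\eta]$ is uncharged. On this event the last two inequalities of the previous subsection hold on $[0,1/\eta]$. By \eqref{eq:T} and \eqref{eq:free},
\[
\cT(-1,2\ell-1)=\frac{\Phi(u_0^-)\,|\Phi(u_\ell^+)|}{|\det(u_0^-,u_0^+)|^2}\ge c\,e^{-2\ell\Re\mu}\ge c,\qquad0\le\ell\le1/\eta .
\]
Hence $\Sigma\ge c\eta^{\vartheta-1}$. By \eqref{eq:DS}, $\Sigma^{ss}\ge c\Sigma$ at these frequencies, and so $\cD_\la^{ss}(X)\ge c\eta^{\vartheta-1/2}$.

\emph{Upper bound.} Let $z$ be small. By \eqref{eq:T}, \eqref{eq:Tll} and \eqref{eq:ST},
\[
\Sigma\le C+\E\sum_{\ell\ge0}\frac{\Phi(u_0^-)}{\Phi(u_\ell^-)} .
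\]
Let $\ell_0\ge0$ be the first charged site. For $\ell<\ell_0$ the ratio is at most $Ce^{-2\ell\Re\mu}$, by \eqref{eq:free} and the monotonicity of the flux. These terms contribute at most
\[
C\sum_{\ell\ge0}(1+\ell)^{-\vartheta}e^{-2\ell\Re\mu}\le C(\eta+\om^2)^{\vartheta-1}.
\]
Let $n\le4|z|^{-3/4}$ be the doubling length for independent signs given by Lemma \ref{lem:drough}. Define $\ell_{k+1}$ as the least $\ell\ge\ell_k+n$ such that all sites of $[\ell-n,\ell)$ are charged. Given the intervals, the conditional expectation of the ratio is at most $(3/4)^k$ for $\ell\ge\ell_k$.

After $\ell_k$, the current charged interval either lasts for $n$ more sites or ends within $n$ sites. In the second case we wait for a new charged interval of length at least $n$, which takes $n^{7/6}$ cycles on average. Wald's identity gives $\E(\ell_{k+1}-\ell_k)\le Cn^{7/6}$. Therefore
\[
\Sigma(z)\le C(\eta+\om^2)^{\vartheta-1}+C|\om|^{-7/8}.
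\]
Integrating and using Lemma \ref{lem:high}, we obtain $\cD_\la(X)\le C\eta^{\vartheta-1/2}$. \qed

\appendix

\section{Laplace transform and Green--Kubo integral}

The following Tauberian statement is standard. We include a short proof.

\begin{lem}\label{lem:taub}
Let $D$ be real, continuous and positive definite, and let $0\le\alpha<1$. Put $I(t)=\int_0^t(1-s/t)D(s)ds$, and suppose that $\tilde D(\la)=O(\la^{-\alpha})$ as $\la\to0$. Then $I(t)=O(t^\alpha)$ as $t\to\infty$. If $\tilde D(\la)\asymp\la^{-\alpha}$, then $I(t)\asymp t^\alpha$. If $\la^\alpha\tilde D(\la)\to\ell$, then $t^{-\alpha}I(t)\to\ell/\Gamma(2+\alpha)$.
\end{lem}

\begin{proof}
Write $D(s)=\int\cos(s\xi)\,\nu(d\xi)$ with $\nu$ finite, positive and symmetric. Let $\nu_t$ be the image of $t^{1-\alpha}\nu$ under $\xi\mapsto t\xi$. Then
\[
t^{-\alpha}I(t)=\int\frac{1-\cos\xi}{\xi^2}\,\nu_t(d\xi),\qquad
\int\frac\la{\la^2+\xi^2}\,\nu_t(d\xi)=t^{-\alpha}\tilde D(\la/t)\le C\la^{-\alpha}.
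\]
The inequality holds for all $\la>0$, because $\tilde D(\la)\le D(0)/\la$. It shows that the measures $\nu_t(d\xi)/(1+\xi^2)$ are bounded and tight. This gives the first claim. Both integrals converge along weakly convergent subsequences.

In the second case, every limit measure charges $(-\pi,\pi)$. Otherwise its Poisson integral would tend to zero as $\la\to0$. So every limit point of $t^{-\alpha}I(t)$ is positive.

In the third case, the Poisson integral of every limit measure is $\ell\la^{-\alpha}$. This determines a symmetric measure, so $t^{-\alpha}I(t)$ converges. The value of the limit follows from $\int_0^\infty e^{-\la t}\,tI(t)\,dt=\la^{-2}\tilde D(\la)$.
\end{proof}

\section{Resolvent equation}\label{app:res}

Here we prove Proposition \ref{prop:net}. Put $\cL_0Q=M^*Q+QM$ and
\[
\cR Q=\int_0^\infty e^{-\la t}e^{tM^*}Qe^{tM}dt,\qquad\cR'Q=\int_0^\infty e^{-\la t}e^{tM}Qe^{tM^*}dt .
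\]
These two maps are adjoint with respect to $\tau$. Since $M$ is a bounded band matrix, $|e^{tM}(n,m)|\le\min(1,e^{Ct-|n-m|})$. Hence the sums below converge absolutely. Also $\cR(\la-\cL_0)Q=Q$ holds for bounded $Q$ and for band matrices with polynomially growing entries. By the symmetry of $c_\la$,
\begin{equation}\label{eq:cR}
c_\la(\na,\nb)=2s_\na^*\cR(s_\nb s_\nb^*)s_\na=2s_\na^*\cR'(s_\nb s_\nb^*)s_\na .
\end{equation}

Fix $y\in\R$, and put $Y=X-y$ and $Y_\nb=X_\nb-y$. Let $\Pi$ be the projection on the even sites. Comparing matrix entries gives
\[
2\sum_xY_{\hat x}d_xd_x^*=KY+YK,\qquad2\sum_xY_{\hat x}^2d_xd_x^*=KY^2+Y^2K+2\Pi-\tfrac12K .
\]
Since $[Y,A]=V$, it follows that
\begin{align}
2\sum_\nb s_\nb s_\nb^*&=(\la-\cL_0)I,\label{eq:m0}\\
2\sum_\nb Y_\nb s_\nb s_\nb^*&=(\la-\cL_0)Y+V,\label{eq:m1}\\
2\sum_\nb Y_\nb^2s_\nb s_\nb^*&=(\la-\cL_0)Y^2+YV+VY+\ga(2\Pi-\tfrac12K).\label{eq:m2}
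\end{align}
These identities remain true when $(M,V)$ is replaced by $(M^*,-V)$, which replaces $\cR$ by $\cR'$. Take $y=X_\na$, so that $s_\na^*Ys_\na=0$. From \eqref{eq:cR}, \eqref{eq:m0} and \eqref{eq:m1},
\begin{equation}\label{eq:mom}
\sum_\nb c_\la(\na,\nb)=\|s_\na\|^2,\qquad
\sum_\nb c_\la(\na,\nb)(X_\nb-X_\na)=s_\na^*(\cR V)s_\na=-s_\na^*(\cR'V)s_\na .
\end{equation}

Next we use \eqref{eq:m2} in the same way, sum over $\na\in\{0,1,\hat0\}$, and take the expectation. The left side gives $\cD_\la(X)$. The first term on the right gives $s_{\hat0}^*(X-\frac12)^2s_{\hat0}=\ga/2$. By \eqref{eq:m0} for $M^*$, the last term gives $\frac\ga2\tau(2\Pi-\frac12K)=\ga/2$. By stationarity, the term $YV+VY$ gives
\[
\E\sum_{n=0,1}\sum_{m=n\pm1}V(n,m)\sum_\na(X_n+X_m-2X_\na)\,\cR'(s_\na s_\na^*)(m,n).
\]
By \eqref{eq:m1} for $M^*$, with $y=(X_n+X_m)/2$, the sum over $\na$ equals $(\cR'V)(m,n)$. Therefore
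\begin{equation}\label{eq:DX}
\cD_\la(X)=\ga+\tau(V\cR V).
\end{equation}

Let $U=\int_0^\infty e^{-\la t}e^{t\cL}V\,dt$. This is a bounded Hermitian covariant solution of $(\la-\cL)U=V$, and $\tilde D(\la)=\tau(VU)$. Put $f=\frac12d_0^*Ud_0$. By \eqref{eq:L},
\begin{equation}\label{eq:U}
U=\cR V+2\sum_\nb F_\nb\cR(s_\nb s_\nb^*).
\end{equation}
Evaluate this form on $s_{\hat0}$. The left side is $2\ga f$. By \eqref{eq:cR} and \eqref{eq:mom}, the function $h=X+F$ satisfies $\sum_\nb c_\la(\hat0,\nb)(h_\nb-h_{\hat0})=0$. For any bounded $f'$, symmetry and stationarity give the following formula for the bilinear form:
\[
\cD_\la(h,F')=-2\E\Big[f'\sum_\nb c_\la(\hat0,\nb)(h_\nb-h_{\hat0})\Big].
\]
So $X+F$ is orthogonal to every $F'$. Thus $f$ is a minimizer, and $\cD_\la(X)=\cD_\la(X+F)+\cD_\la(F)$. The same formula with $h=X$, together with \eqref{eq:mom} and \eqref{eq:U}, gives
\[
\cD_\la(X,F)=2\E\big[f\,s_{\hat0}^*(\cR'V)s_{\hat0}\big]=\tau(VU)-\tau(V\cR V).
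\]
By \eqref{eq:DX}, $\cD_\la(X+F)=\cD_\la(X)+\cD_\la(X,F)=\ga+\tilde D(\la)$. This proves \eqref{eq:var} and \eqref{eq:sand}.

Finally, the symmetric part of $\la-\cL_0$ with respect to $\tau$ is $Q\mapsto\la Q+\ga(KQ+QK)$. The quadratic form of the inverse can only increase when the antisymmetric part is removed. In Fourier variables this gives
\[
\tau(V\cR V)\le\frac1\pi\int_{-\pi}^\pi\frac{\cos^2(k/2)}{\la+4\ga\sin^2(k/2)}\,dk\le C\la^{-1/2},
\]
which completes the proof. \qed

\section{Approximation of cocycles}\label{app:coc}

A \emph{centered cocycle} is a family $(\chi(y))_{y\in\Z}$ with $\chi(0)=0$ and $\chi(y+1)-\chi(y)=g_y$, where $g\in L^2(\PP)$ is real and $\E g=0$. Statements of the following kind are familiar for random conductance models; compare \cite{BS}. We give a proof that allows conductances of infinite range.

\begin{lem}\label{lem:coc}
Let $c_0(x,y)\ge0$ be symmetric and stationary. Suppose that $c_0(0,1)\ge c$, $\sum_yc_0(0,y)\le C$ and $\E\sum_yy^2c_0(0,y)<\infty$. Let $\mathcal H$ be the space of centered cocycles with $\|\chi\|^2=\E\sum_yc_0(0,y)\chi(y)^2<\infty$. Then the cocycles $f_y-f_0$ with $f$ bounded are dense in $\mathcal H$.
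\end{lem}

\begin{proof}
The norm dominates $\|g\|_{L^2}$, so $\mathcal H$ is a Hilbert space. Let $\chi\in\mathcal H$ be orthogonal to all $f_y-f_0$. By symmetry and stationarity, almost surely
\[
\sum_yc_0(x,y)(\chi(y)-\chi(x))=0\qquad\text{for all }x .
\]
Put $\varphi_x=\max(0,\min(1,2-|x|/L))$. We multiply the equation by $\varphi_x^2\chi(x)$, sum over $x$ and symmetrize. This gives
\[
\sum_{x,y}c_0(x,y)\big(\varphi_x\chi(x)-\varphi_y\chi(y)\big)^2=\sum_{x,y}c_0(x,y)\,\chi(x)\chi(y)(\varphi_x-\varphi_y)^2 .
\]
By the ergodic theorem, $\chi(y)=o(|y|)$. Hence, uniformly in $|x|\le2L$ and $y\in\Z$,
\[
|\chi(x)\chi(y)|(\varphi_x-\varphi_y)^2\le o(1)\,L(L+|x-y|)\min\Big(1,\frac{|x-y|^2}{L^2}\Big)\le o(1)\,|x-y|^2 .
\]
By the second moment assumption and the ergodic theorem, the right side of the identity is $o(L)$. Keeping only the pairs in $[-L,L]^2$, we see that the left side is at least $(2\|\chi\|^2-o(1))L$. Therefore $\chi=0$.
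\end{proof}

\end{document}
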